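\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\title[Amenability and lock-in for reinforced processes]
{Amenability and Lock-in for Nonlinear Reinforced Stochastic Processes on a Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A nonlinear urn can lock into any attracting fixed point of its urn function $f$, and so can any finite network of such urns. We show that on an infinite network the outcome is decided by the geometry. Let the network be vertex-transitive, let the urns start from a common composition, and let the interaction be strong enough. On a nonamenable network all the urns converge almost surely to the fixed point whose basin contains the initial composition. On an amenable network with a translation, in particular on every infinite network of polynomial growth, they converge almost surely to the \emph{global} maximizer of $\int_0^z(f(s)-s)\,ds$, whatever the initial compositions. Among all infinite transitive networks, the amenable ones are exactly those on which synchronization at an inferior equilibrium is impossible. The selection principle also holds for directed lattices and, with probability tending to one, for large cycles and tori, while it fails on complete graphs and expanders. No annealing is needed: the steps may be those of the P\'olya urn.
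\end{abstract}

\maketitle

\noindent{\em 2020 AMS classification:} 60K35, 60F15, 62L20, 91D30.

\section{Introduction}

Technologies, conventions and opinions spread among agents who repeat their own past choices and imitate those of their neighbors. One would like to know whether such agents end up behaving alike and, if so, which behavior they adopt. One would also like to know how the answers depend on the network that links them. The second question is the more serious one when several common behaviors are self-sustaining and some are better than others.

A \emph{reinforced stochastic process} describes an agent by an inclination $Z_n\in[0,1]$, updated after each action $X_{n+1}\in\{0,1\}$ by $Z_{n+1}=(1-r_n)Z_n+r_nX_{n+1}$. Urns correspond to $r_n=1/(n+n_0)$. Aletti, Crimaldi and Ghiglietti \cite{ACG}, following the mean-field studies \cite{DLM,CDLM}, placed such processes on a finite weighted graph and took the probability of the action $1$ to be a weighted average of the neighboring inclinations. They proved almost sure synchronization and central limit theorems, with the declared aim of relating synchronization to the topology. In their linear theory the network affects the mean of the limit and the second-order asymptotics, but the qualitative outcome is the same for all the networks considered.

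Distinct competing equilibria appear when an agent responds to its inclination through a nonlinear function $f$, as in the urns of Hill, Lane and Sudderth \cite{HLS}. Each attracting fixed point of $f$ is then the limit with positive probability. This is the \emph{lock-in} emphasized by Arthur \cite{Ar} (see also \cite{Pe}): the process climbs the potential
\begin{equation}\label{eq:Phi}
\Phi(z)=\int_0^z\bigl(f(s)-s\bigr)\,ds,
\end{equation}
but early accidents can leave it forever at a local maximum.

In this paper each agent imitates a neighbor with probability $\alpha$ and follows $f$ otherwise. We prove that the topology now determines the limit itself. On vertex-transitive networks, for $\alpha$ close to $1$, we find three regimes of almost sure synchronization.
\begin{itemize}
\item On a \emph{finite} network the limit is random and can be any local maximizer of $\Phi$.
\item On a \emph{nonamenable} network, such as a regular tree, the limit is deterministic and is dictated by the initial inclination.
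\item On an \emph{infinite amenable} network with a translation, such as $\mathbb Z^d$ or any other infinite network of polynomial growth, the limit is the global maximizer of $\Phi$. The initial inclinations are forgotten.
\end{itemize}
We also characterize amenability, among all infinite transitive networks, by the impossibility of collective lock-in. One case is left incomplete. On an amenable network without translations we show that the global maximizer is the only possible common limit, but we do not know whether the agents synchronize.

Among earlier works, the closest is that of Crimaldi, Louis and Minelli \cite{CLM}, who studied synchronization for a nonlinear rule of this form with finitely many agents in mean-field interaction. Finite systems with other nonlinear rules appear in \cite{La,Xi}, and the linear theory on finite networks is developed further in \cite{ACG2,DKS}. On infinite graphs, \cite{CH,Qi} prove convergence for a different urn model under weak reinforcement, where there is no selection among competing equilibria. We know of no previous selection principle for interacting urns. In stochastic approximation, global optima are usually reached by adding slowly decreasing noise \cite{GM}. Here they are reached because an infinite network makes infinitely many trials.

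Several of our ideas come from other areas. The invasion of the phase with the larger potential is classical for reaction-diffusion equations \cite{FM,AW}. It was transferred to rapidly stirred particle systems on $\mathbb Z^d$ by Durrett and Neuhauser \cite{DN}, and has relatives in game theory \cite{El} and coding theory \cite{KRU}. On lattices, fronts are pinned at weak coupling \cite{Ke}, and on trees they can reverse direction at strong coupling \cite{HJSS}. Jonasson and Steif \cite{JS} characterized amenability through the Ising model in an external field, which is an equilibrium counterpart of Corollary~\ref{cor:amen} below; see \cite{BPP} for a similar question in bootstrap percolation. To build a subsolution by minimizing an energy and then slide it is a known method for elliptic equations \cite{CS}. A graph offers no small displacements along which to slide, and we overcome this with a quantitative form of the Choquet--Deny argument \cite{CD}.

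Section~\ref{sec:model} describes the model and Section~\ref{sec:main} states the results, which are proved in Section~\ref{sec:proofs}. Section~\ref{sec:ex} gives examples. Section~\ref{sec:var} treats several colors and more general local rules. Some auxiliary facts are proved in the appendix.

\section{The Model}\label{sec:model}

We use the following notation and terminology.
\begin{itemize}
\item[a)] Inequalities between vectors are componentwise, and $\mathbf 1$ is the vector of ones. The positive constants $C,c$ may change from line to line.

\item[b)] A \emph{network} is a finite or countable set $V$ with a nonnegative matrix $W=[w_{y,x}]$, each column of which has finitely many nonzero entries and sums to one. We say that $y$ \emph{influences} $x$ if $w_{y,x}>0$, and we set $\Delta=W^\top-I$.

\item[c)] A network is \emph{transitive} if $W$ is symmetric and irreducible and its automorphisms (the weight-preserving bijections of $V$) act transitively. Simple random walk on a Cayley graph is an example. A transitive network has \emph{polynomial growth} if the size of its balls, for the graph distance, is bounded by a polynomial in the radius.

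\item[d)] For an infinite transitive network, $\rho(W)$ is the norm of $W$ on $\ell^2(V)$, and
\[
\iota(W)=\inf_{0<|K|<\infty}\frac{w(\partial K)}{|K|},\qquad
w(\partial K)=\sum_{x\in K,\,y\notin K}w_{x,y}.
\]
The network is \emph{amenable} if $\iota(W)=0$. This is equivalent to $\rho(W)=1$ \cite[Theorem 10.3]{Wo}. For a finite symmetric network, $\rho(W)$ is the second largest eigenvalue of $W$.

\item[e)] For an integer $D\ge1$, a \emph{$D$-translation} is an automorphism $\tau$ with infinite orbits such that each $x$ is joined to $\tau x$ by a path of at most $D$ edges, each of weight at least $1/D$. A \emph{translation} is a $D$-translation for some $D$.
\end{itemize}
Every infinite transitive network of polynomial growth is amenable and has a translation (Lemma~\ref{lem:trof}).

Fix a network, a function $f:[0,1]\to[0,1]$ and $\alpha\in(0,1)$, and write
\[
\beta=1-\alpha,\qquad \kappa=\alpha/\beta .
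\]
Let $\mathcal F_n$ be the history up to time $n$. Given $\mathcal F_n$, the actions $X_{n+1,x}\in\{0,1\}$, $x\in V$, are independent, with
\begin{align}
p_{n,x}:=P(X_{n+1,x}=1\mid\mathcal F_n)&=\alpha\sum_y w_{y,x}Z_{n,y}+\beta f(Z_{n,x}),\label{eq:p}\\
Z_{n+1,x}&=(1-r_n)Z_{n,x}+r_nX_{n+1,x}.\label{eq:Z}
\end{align}
The choice $f(z)=z$ would give the model of \cite{ACG} with matrix $\alpha W+\beta I$. We work instead under the following standing assumptions.

\begin{ass}
We have $0<r_n<1$, and $c_1/n\le r_n\le c_2n^{-\gamma}$ for $n\ge1$, where $c_1,c_2>0$ and $0<\gamma\le1$. The vector $Z_0$ is deterministic, with entries in $[\zeta,1-\zeta]$ for some $\zeta>0$.
\end{ass}

\begin{ass}\label{ass:f}
The function $f$ is $L$-Lipschitz for some $L\ge1$ and has finitely many fixed points. The potential \eqref{eq:Phi} has a unique global maximizer $z^*$ on $[0,1]$.
\end{ass}

The function $f$ need not be monotone. We extend it continuously to $\mathbb R$ by constants and put $g(z)=f(z)-z$. Thus $g>0$ on $(-\infty,0)$, $g<0$ on $(1,\infty)$ and $|g|\le1$ on $[0,1]$. A fixed point $a$ is \emph{attracting} if $g>0$ just to its left and $g<0$ just to its right. Its \emph{basin} is the largest open interval around $a$ containing no other fixed point. The attracting fixed points are the local maximizers of $\Phi$, and $z^*$ is one of them.

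We say that the system \emph{synchronizes} if $Z_{n,x}-Z_{n,y}\to0$ for all $x,y$, and that it \emph{synchronizes at $a$} if $Z_{n,x}\to a$ for all $x$.

\section{Main results}\label{sec:main}

\begin{theo}[Trichotomy]\label{th:tri}
Let the network be transitive and let $Z_0=z_0\mathbf 1$, with $z_0$ in the basin of an attracting fixed point $a_0$. For every $\alpha$ close enough to $1$, the following hold.
\begin{itemize}
\item[(a)] If the network is finite, the system synchronizes almost surely at a random fixed point, and each attracting fixed point has positive probability.
\item[(b)] If it is infinite and nonamenable, the system synchronizes almost surely at $a_0$.
\item[(c)] If it is infinite, amenable and has a translation, in particular if it is infinite and has polynomial growth, the system synchronizes almost surely at $z^*$.
\end{itemize}
\end{theo}

This is contained in the next two theorems. The constants of the first depend neither on $(r_n)$ nor on $Z_0$, which need not be constant.

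\begin{theo}[Selection of the global maximizer]\label{th:sel}
There are positive constants $c_0=c_0(f)$ and $\kappa_0=\kappa_0(f,D)$ with the following property. Let the network be infinite and transitive, with $\kappa\,\iota(W)<c_0$.
\begin{itemize}
\item[(a)] Almost surely, if the system synchronizes, it synchronizes at $z^*$.
\item[(b)] If there is a $D$-translation and $\kappa\ge\kappa_0$, the system synchronizes at $z^*$ almost surely.
\end{itemize}
\end{theo}

On an amenable network the condition $\kappa\,\iota(W)<c_0$ holds for every $\alpha$.

\begin{theo}[Lock-in under a spectral gap]\label{th:gap}
Let $W$ be symmetric, let $Z_0=z_0\mathbf 1$, and suppose that $\alpha\rho(W)+\beta L<1$.
\begin{itemize}
\item[(a)] If the network is infinite and transitive, the system synchronizes almost surely at a deterministic fixed point.
\item[(b)] If the network is finite, the system synchronizes almost surely at a random fixed point, and each attracting fixed point has positive probability.
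\item[(c)] Fix $\rho_0\in[0,1)$ and let $z_0$ be in the basin of an attracting fixed point $a_0$. There is $\alpha_1<1$ such that, if $\alpha>\alpha_1$ and $\rho(W)\le\rho_0$, the limit in {\rm(a)} is $a_0$, and the limit in {\rm(b)} is $a_0$ with probability at least $1-Ce^{-c|V|}$. Here $\alpha_1,C,c$ depend on the network only through $\rho_0$.
\end{itemize}
\end{theo}

Theorem~\ref{th:sel}, together with Theorem~\ref{th:gap}(c) for some $a_0\ne z^*$, gives at once the following criterion.

\begin{cor}[Characterization of amenability]\label{cor:amen}
Suppose that $f$ has at least two attracting fixed points. An infinite transitive network is amenable if and only if, for all $\alpha$ and all $Z_0$, synchronization at a point other than $z^*$ has probability zero. If the network has a translation, it is amenable if and only if, for all $\alpha$ close enough to $1$ and all $Z_0$, the system synchronizes at $z^*$ almost surely.
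\end{cor}

On lattices the influence need not be symmetric, and selection is already visible on large finite networks. Let $q$ be a probability on $\mathbb Z^d$, $d\ge1$, whose support is finite and spans $\mathbb R^d$. It defines the network $w_{y,x}=q(y-x)$ on $\mathbb Z^d$ and, by reduction modulo $M$, a network on the torus $(\mathbb Z/M\mathbb Z)^d$.

\begin{theo}[Directed lattices and large tori]\label{th:lat}
There is $\kappa_1=\kappa_1(f,q)$ such that, for $\kappa\ge\kappa_1$:
\begin{itemize}
\item[(a)] on $\mathbb Z^d$ the system synchronizes at $z^*$ almost surely;
\item[(b)] on the torus, the probability of synchronizing at $z^*$ tends to $1$ as $M\to\infty$, uniformly over $Z_0$ with entries in $[\zeta,1-\zeta]$.
\end{itemize}
\end{theo}

Finally, some lower bound on the interaction is necessary.

\begin{theo}[Weak interaction]\label{th:weak}
If $f$ has at least two attracting fixed points, there is $\kappa_2=\kappa_2(f)>0$ such that, for $\kappa<\kappa_2$, on every infinite transitive network the system almost surely fails to synchronize.
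\end{theo}

\section{Proofs}\label{sec:proofs}

\subsection{Preliminary relations and plan of the proof}\label{sub:prel}

On an amenable network we construct a finitely supported profile, a \emph{droplet}, which almost reaches the height $z^*$ and which the drift pushes upwards. Somewhere in the network the early actions lift $Z_n$ above a copy of it. We then move this copy slowly to a prescribed vertex, keeping it below $Z_n$. Only the noise near the moving copy matters, so the probability of failure does not depend on the length of the journey. Under a spectral gap we show instead that the inclinations concentrate around their mean.

Set $t_n=\sum_{k<n}r_k$ and $\xi_{n+1}=X_{n+1}-p_n$. For $z\in\mathbb R^V$ put
\[
F(z)_x=\alpha(W^\top z)_x+\beta f(z_x),\qquad
h(z)_x=F(z)_x-z_x=\beta\bigl(\kappa(\Delta z)_x+g(z_x)\bigr).
\]
For $\theta\in(0,1]$, Lemma~\ref{lem:S} gives $b=b(\theta)>0$ such that
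\begin{equation}\label{eq:S}
S_n(\theta):=\sum_{k<n}r_k^2\prod_{k<j<n}(1-\theta r_j)\le Cn^{-b}.
\end{equation}
For $n\ge m$ we write $Z_n=Y^m_n+U^m_n$, where $U^m_m=0$ and
\begin{equation}\label{eq:YU}
Y^m_{n+1}=(1-r_n)Y^m_n+r_np_n,\qquad U^m_{n+1}=(1-r_n)U^m_n+r_n\xi_{n+1}.
\end{equation}
The entries of $Y^m_n$ lie in $[0,1]$. By the Azuma--Hoeffding inequality,
\[
P\bigl(|U^m_{n,x}|>\eta\mid\mathcal F_m\bigr)\le2\exp\bigl(-2\eta^2/S_n(1)\bigr).
\]
Hence $U^m_{n,x}\to0$ almost surely for all $m$ and $x$. Moreover, if $B_n\subset V$ are $\mathcal F_m$-measurable sets whose sizes are bounded by a fixed polynomial in $n$, then for each $\eta>0$
\begin{equation}\label{eq:noise}
P\bigl(|U^m_{n,y}|>\eta/L\text{ for some }n\ge m,\ y\in B_n\mid\mathcal F_m\bigr)\le Ce^{-cm^b}.
\end{equation}

Define
\[
\ell_-=\inf_x\liminf_nZ_{n,x},\qquad \ell_+=\sup_x\limsup_nZ_{n,x}.
\]
The process $1-Z_n$ follows the same model with the function $1-f(1-z)$, whose potential $\Phi(1-z)-\Phi(1)$ is maximal at $1-z^*$. By this \emph{exchange of colors}, each lower bound below has a matching upper bound.

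\begin{lem}\label{lem:ext}
On every network, $g(\ell_-)\le0\le g(\ell_+)$ almost surely.
\end{lem}

\begin{proof}
Let $\ell_x=\liminf_nZ_{n,x}=\liminf_nY^0_{n,x}$. By \eqref{eq:YU} and Lemma~\ref{lem:seq}(i), there is a subsequence along which $Y^0_{n,x}\to\ell_x$ and $\limsup p_{n,x}\le\ell_x$. Along it, $\liminf p_{n,x}\ge\alpha\ell_-+\beta f(\ell_x)$. Thus $\alpha\ell_-+\beta f(\ell_x)\le\ell_x$ for all $x$. Choosing vertices with $\ell_x\to\ell_-$ gives $f(\ell_-)\le\ell_-$. The other inequality follows by exchange of colors.
\end{proof}

Fix once and for all $\varepsilon>0$ such that $[z^*-2\varepsilon,z^*+2\varepsilon]$ lies in the basin of $z^*$. By Lemma~\ref{lem:ext}, almost surely
\begin{equation}\label{eq:goal}
\ell_-\ge z^*-2\varepsilon
\end{equation}
implies $\ell_-\ge z^*$. By exchange of colors, \emph{to prove Theorems~\ref{th:sel} and~\ref{th:lat} it is enough to obtain \eqref{eq:goal}}. In doing so we may assume that $z^*>2\varepsilon$.

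For $\eta>0$, call a sequence $(\psi_n)_{n\ge m}$ in $\mathbb R^V$ an \emph{$\eta$-barrier} if
\[
\psi_{n+1,x}\le\psi_{n,x}+r_n\bigl(h(\psi_n)_x-\eta\bigr)
\qquad\text{whenever }\psi_{n+1,x}>0.
\]
Its \emph{window} at time $n$ consists of the vertices $x$ with $\psi_{n+1,x}>0$ and of the vertices that influence them. From now on, starting times $m$ of barriers are so large that $r_n(1+L)\le1$ for $n\ge m$.

\begin{lem}[Comparison]\label{lem:comp}
Let $(\psi_n)_{n\ge m}$ be an $\eta$-barrier. Consider an outcome for which $Z_m\ge\psi_m$ and $|U^m_{n,y}|\le\eta/L$ for all $n\ge m$ and all $y$ in the window at time $n$. Then $Y^m_n\ge\psi_n$ for all $n\ge m$.
\end{lem}

\begin{proof}
The map $T_n(z)=(1-r_n)z+r_nF(z)=z+r_nh(z)$ preserves order, because $r_n(1+L)\le1$. Suppose that $Y^m_n\ge\psi_n$. If $\psi_{n+1,x}\le0$, then $Y^m_{n+1,x}\ge\psi_{n+1,x}$ trivially. Otherwise $|F(Z_n)_x-F(Y^m_n)_x|\le(\alpha+\beta L)\eta/L\le\eta$, and so
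\[
Y^m_{n+1,x}\ge T_n(Y^m_n)_x-r_n\eta\ge T_n(\psi_n)_x-r_n\eta\ge\psi_{n+1,x}.\qedhere
\]
\end{proof}

We realize the process by setting $X_{n+1,x}=1$ if and only if $\Theta_{n+1,x}\le p_{n,x}$, with independent uniform variables $\Theta_{n,x}$ on $[0,1]$.

\begin{lem}[Seeds]\label{lem:seed}
Let $\lambda<1$. For each large $m$ there are independent events $E_{m,x}$, $x\in V$, of probability at least $e^{-Cm^2}$, such that $Z_{m,x}\ge\lambda$ on $E_{m,x}$. The constants do not depend on the network.
\end{lem}

\begin{proof}
Let $\pi_n=\prod_{k<n}(1-r_k)$, so that $\pi_n\ge e^{-Cn}$ and $\pi_n\to0$. We always have $Z_n\ge\zeta\pi_n\mathbf 1$, hence $p_{n,x}\ge\alpha\zeta\pi_n$. Take
$E_{m,x}=\{\Theta_{n+1,x}\le\alpha\zeta\pi_n\text{ for all }n<m\}$.
On this event the first $m$ actions at $x$ equal $1$, so $Z_{m,x}\ge1-\pi_m$.
\end{proof}

\subsection{Droplets}

In this subsection and the next, the network is infinite and transitive. For $\delta>0$, a \emph{$\delta$-droplet} is a nonzero, finitely supported $u:V\to[0,1)$ such that
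\begin{equation}\label{eq:drop}
\kappa(\Delta u)_x+g(u_x)\ge\delta\qquad\text{whenever }u_x>0.
\end{equation}
We shall need droplets whose Laplacian is small everywhere, including at the edge of the support. For this reason we confine them by a linear penalty and not by a boundary condition.

\begin{lem}\label{lem:drop}
There are $\delta\in(0,1]$ and $c_0>0$, depending only on $f$, such that whenever $\kappa\,\iota(W)<c_0$ there is a $\delta$-droplet $u$ with
\[
\max u\ge z^*-\varepsilon\qquad\text{and}\qquad\|\Delta u\|_\infty\le2/\kappa.
\]
\end{lem}

\begin{proof}
Put $\Phi_\delta(z)=\Phi(z)-\delta z$. Since $z^*$ is the unique global maximizer of $\Phi$, we can choose $\delta\in(0,1]$ with
\[
c_0:=\Phi_\delta(z^*)-\max_{[0,z^*-\varepsilon]}\Phi_\delta>0.
\]
Take a finite set $K$ with $\kappa\,w(\partial K)<c_0|K|$, and define on $[0,1]^V$
\[
J(u)=\frac\kappa4\sum_{x,y}w_{x,y}(u_x-u_y)^2-\sum_{x\in K}\Phi_\delta(u_x)+2\sum_{x\notin K}u_x .
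\]
This functional is lower semicontinuous for the product topology, so it has a minimizer $u$. We have $u\in\ell^1(V)$ because $J(u)\le J(0)=0$. Comparison with $z^*\mathbf 1_K$ gives
\[
J(u)\le\tfrac\kappa2\,w(\partial K)-|K|\Phi_\delta(z^*)<-|K|\max_{[0,z^*-\varepsilon]}\Phi_\delta .
\]
Hence $u_x>z^*-\varepsilon$ for some $x\in K$.

The derivative of $J$ in the variable $u_x$ is $-\kappa(\Delta u)_x-G_x$, where $G_x=g(u_x)-\delta$ for $x\in K$ and $G_x=-2$ otherwise. In both cases $-2\le G_x\le g(u_x)-\delta\le1$. If $u_x>0$, minimality gives $\kappa(\Delta u)_x\ge-G_x$, which implies \eqref{eq:drop}. This excludes $u_x=1$, since both $(\Delta u)_x$ and $g(u_x)$ would then be nonpositive.

As $u_x<1$, minimality also gives $\kappa(\Delta u)_x\le-G_x\le2$ for every $x$. In the other direction, $\kappa(\Delta u)_x\ge-1$ if $u_x>0$, and $(\Delta u)_x\ge0$ if $u_x=0$. So $\|\Delta u\|_\infty\le2/\kappa$.

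Finally, if $x\notin K$ and $u_x>0$, then $(Wu)_x\ge(\Delta u)_x\ge2/\kappa$. Since $Wu\in\ell^1(V)$, there are only finitely many such $x$.
\end{proof}

The next lemma shows that such a droplet hardly changes under a translation, even if it varies sharply in other directions.

\begin{lem}\label{lem:CD}
Let $\tau$ be a $D$-translation, and let $u:V\to[0,1]$ be finitely supported with $\|\Delta u\|_\infty\le2/\kappa$. Then, for every integer $j\ge1$,
\[
\|u\circ\tau-u\|_\infty\le\frac1j+\frac{4jD^{jD+1}}\kappa .
\]
\end{lem}

\begin{proof}
Let $v$ be either $u\circ\tau-u$ or its opposite. It attains its maximum $v^*$ at some vertex $o$. Put $e=v^*-v\ge0$. Since $\Delta$ commutes with $\tau$, we have $We\le e+4/\kappa$. Therefore $e_y\le D(e_x+4/\kappa)$ whenever $w_{x,y}\ge1/D$. As $e_o=0$, induction gives $e\le4kD^k/\kappa$ at the end of any path of $k$ such edges starting from $o$. For $i<j$, the vertex $\tau^io$ is reached with $k\le jD$. The sum of $v$ along the orbit telescopes, so
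\[
1\ge\sum_{i=0}^{j-1}v(\tau^io)\ge j\bigl(v^*-4jD^{jD+1}/\kappa\bigr).\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{th:sel} and \ref{th:weak} (Selection and weak interaction)}

We first show that, for every $\delta$-droplet $u$,
\begin{equation}\label{eq:survive}
\sup_x\liminf_nZ_{n,x}\ge\max u\qquad\text{almost surely.}
\end{equation}
By transitivity, $u$ has infinitely many images under automorphisms with pairwise disjoint supports. Fix a large $m$. By Lemma~\ref{lem:seed}, almost surely $Z_m$ dominates one of them. Let $\psi$ be the first such image; it is $\mathcal F_m$-measurable. The constant sequence $\psi_n=\psi$ is a $\beta\delta$-barrier with a window of fixed size. By \eqref{eq:noise} and Lemma~\ref{lem:comp}, with probability at least $1-Ce^{-cm^b}$ we have $Y^m_n\ge\psi$ for all $n\ge m$. Since $U^m_{n,x}\to0$, letting $m\to\infty$ proves \eqref{eq:survive}.

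\begin{proof}[Proof of Theorem \ref{th:sel}(a)]
If the system synchronizes, $\liminf_nZ_{n,x}$ does not depend on $x$. So \eqref{eq:survive}, applied to the droplet of Lemma~\ref{lem:drop}, gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:weak}]
Between two attracting fixed points there are $\lambda_1<\lambda_2$ with $g(\lambda_1)<0<g(\lambda_2)$. Let $\kappa_2=\min\{-g(\lambda_1),g(\lambda_2)\}$. For $\kappa<\kappa_2$, the function equal to $\lambda_2$ at one vertex and to $0$ elsewhere is a droplet. By \eqref{eq:survive} and exchange of colors, almost surely
\[
\inf_x\limsup_nZ_{n,x}\le\lambda_1<\lambda_2\le\sup_x\liminf_nZ_{n,x}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sel}(b)]
Take $\delta$ from Lemma~\ref{lem:drop} and set $\omega=\min\{\varepsilon,\delta/(4L+4)\}$. Choose first $j$ and then $\kappa_0=\kappa_0(f,D)$ so that the bound of Lemma~\ref{lem:CD} is at most $\omega/2$ for $\kappa\ge\kappa_0$. Fix a vertex $o$. By transitivity we may take the droplet $u$ of Lemma~\ref{lem:drop} with $u_o\ge z^*-\varepsilon$. Let $\tau$ be a $D$-translation and $u^k=u\circ\tau^{-k}$. Each $u^k$ is a $\delta$-droplet, and $\|u^{k+1}-u^k\|_\infty\le\omega/2$. For $s\in[k,k+1]$ define
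\[
\psi^s=(k+1-s)\,u^k+(s-k)\,u^{k+1}-\omega\mathbf 1 .
\]
Then $\|\psi^s-\psi^{s'}\|_\infty\le|s-s'|\,\omega/2$. We claim that
\begin{equation}\label{eq:slide}
\psi^s_x>-\omega/2\quad\Longrightarrow\quad h(\psi^s)_x\ge\beta\delta/2 .
\end{equation}
Indeed, both $u^k_x$ and $u^{k+1}_x$ are within $\omega/2$ of $\psi^s_x+\omega$. So both are positive, and both are within $2\omega$ of $\psi^s_x$. We take the convex combination of their inequalities \eqref{eq:drop} and use that $g$ is $(L+1)$-Lipschitz. This gives
\[
\kappa(\Delta\psi^s)_x+g(\psi^s_x)\ge\delta-2\omega(L+1)\ge\delta/2,
\]
which is \eqref{eq:slide}.

Since $\tau$ has infinite orbits, infinitely many of the $u^k$, $k\ge0$, have pairwise disjoint supports. Fix a large $m$. By Lemma~\ref{lem:seed}, there is almost surely a least $k\ge0$ with $Z_m\ge u^k$, and this $k$ is $\mathcal F_m$-measurable. Put
\[
\eta=\beta\delta/4,\qquad s_n=\max\{k-\eta(t_n-t_m),0\},\qquad\psi_n=\psi^{s_n}.
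\]
We have $\|\psi_{n+1}-\psi_n\|_\infty\le\eta r_n\omega/2$. If $\psi_{n+1,x}>0$, then $\psi_{n,x}>-\omega/2$, and \eqref{eq:slide} gives
\[
\psi_{n+1,x}-\psi_{n,x}\le\eta r_n\le r_n\bigl(h(\psi_n)_x-\eta\bigr).
\]
So $(\psi_n)_{n\ge m}$ is an $\eta$-barrier. Each of its windows lies within distance one of the supports of two translates of $u$. Their sizes are therefore bounded independently of $n$, $m$ and $k$.

By \eqref{eq:noise} and Lemma~\ref{lem:comp}, with probability at least $1-Ce^{-cm^b}$ we have $Y^m_n\ge\psi_n$ for all $n\ge m$. Since $t_n\to\infty$, eventually $\psi_n=u-\omega\mathbf 1$, and then $\liminf_nZ_{n,o}\ge z^*-2\varepsilon$. Letting $m\to\infty$, this inequality holds almost surely. As $V$ is countable, \eqref{eq:goal} follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:gap} (Lock-in)}

Choose $\theta\in(0,1]$ with $\alpha\rho(W)+\beta L\le1-\theta$, and write $S_n=S_n(\theta)$. For part (c) we take $\theta=(1-\rho_0)/2$, which is allowed as soon as $\beta L\le\theta$. Then $S_n$ depends neither on $\alpha$ nor on the network.

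\smallskip
\emph{Infinite networks.} The symmetric nonnegative matrix
\[
A_n=(1-r_n)I+r_n(\alpha W+\beta LI)
\]
has norm at most $1-\theta r_n$ on $\ell^2(V)$. Let $Z$ and $Z'$ be two copies of the process, started from different states and driven by the same uniform variables. The actions at $x$ differ with conditional probability $|p_{n,x}-p'_{n,x}|$, so that componentwise
\[
E|Z_{n+1}-Z'_{n+1}|\le A_n\,E|Z_n-Z'_n| .
\]
Fix $n$ and a vertex $o$. For $k\le n$, let $H_k(z)$ be the expectation of $Z_{n,o}$ when the process starts from $z$ at time $k$. This function depends on finitely many coordinates. It is Lipschitz in $z_x$ with constant $a_{k,x}=[A_{n-1}\cdots A_k]_{o,x}$, and
\[
\sum_xa_{k,x}^2\le\prod_{k\le j<n}(1-\theta r_j)^2 .
\]
The sequence $H_k(Z_k)$ is a martingale. Given $\mathcal F_k$, its next increment is a function of the independent variables $X_{k+1,x}$, with oscillation at most $r_ka_{k+1,x}$ in the variable indexed by $x$. Applying the bounded differences estimate \cite{Mc} to each increment, we obtain
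\[
E\exp\bigl(s(Z_{n,o}-y_n)\bigr)\le\exp(s^2S_n/8)\qquad(s\in\mathbb R),
\]
where $y_n=E[Z_{n,o}]$ does not depend on $o$, by transitivity. By \eqref{eq:S} and the Borel--Cantelli lemma, $Z_{n,o}-y_n\to0$ almost surely. We also get $E|Z_{n,o}-y_n|\le\sqrt{S_n}$. Taking expectations in \eqref{eq:Z} gives
\begin{equation}\label{eq:scalar}
y_{n+1}=y_n+\beta r_n\bigl(g(y_n)+e_n\bigr),\qquad y_0=z_0,
\end{equation}
with $e_n=E[f(Z_{n,o})]-f(y_n)$, so $|e_n|\le L\sqrt{S_n}$. Part (a) and the corresponding half of (c) now follow from Lemma~\ref{lem:seq}(ii) and (iii).

\smallskip
\emph{Finite networks.} Let $N=|V|$ and $\langle z,z'\rangle=N^{-1}\sum_xz_xz'_x$. Write $\bar z=\langle z,\mathbf 1\rangle$, $\widehat Z_n=Z_n-\bar Z_n\mathbf 1$ and $D_n=\langle\widehat Z_n,\widehat Z_n\rangle$. Since $\widehat Z_n$ is orthogonal to the constants,
\[
\langle\widehat Z_n,h(Z_n)\rangle\le(\alpha\rho(W)+\beta L-1)D_n\le-\theta D_n .
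\]
The increments in \eqref{eq:Z} are bounded by $r_n$, so
\[
D_{n+1}\le(1-\theta r_n)D_n+2r_n\langle\widehat Z_n,\xi_{n+1}\rangle+r_n^2 .
\]
As $D_0=0$, it follows that
\[
D_n\le S_n+2|R_n|,\qquad
R_n=\sum_{k<n}r_k\langle\widehat Z_k,\xi_{k+1}\rangle\prod_{k<j<n}(1-\theta r_j).
\]
By conditional independence and the Azuma--Hoeffding inequality, each of $|R_n|$ and $|\bar U^0_n|$ exceeds $s$ with probability at most $2\exp(-2Ns^2/S_n)$. Hence both tend to $0$ almost surely, and so does $D_n$. Moreover, for each $s>0$, both remain below $s$ at all times with probability at least $1-Ce^{-cN}$.

The sequence $y_n=\bar Y^0_n$ satisfies \eqref{eq:scalar} with
\[
|e_n|\le(\kappa+L)|\bar U^0_n|+L\sqrt{D_n}
\le L\sqrt{S_n}+(\kappa+L)|\bar U^0_n|+L\sqrt{2|R_n|}.
\]
Lemma~\ref{lem:seq}(ii) gives almost sure synchronization at a fixed point. Lemma~\ref{lem:seq}(iii), with $s$ small, gives the rest of (c).

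It remains to show that an attracting fixed point $a$ has positive probability. Choose $\lambda_1<a<\lambda_2$ in its basin. If $X_{n+1,x}=1$ exactly when $Z_{n,x}<a$, then $Z_{n,x}\to a$. Every finite sequence of actions has positive probability, because $0<p_{n,x}<1$. So, for each large $m$, we have $\lambda_1\mathbf 1\le Z_m\le\lambda_2\mathbf 1$ with positive probability. The constant sequence $\lambda_1\mathbf 1$ is a $\beta g(\lambda_1)$-barrier. By \eqref{eq:noise}, Lemma~\ref{lem:comp} and exchange of colors, $\lambda_1\le\ell_-\le\ell_+\le\lambda_2$ with positive probability. On this event Lemma~\ref{lem:ext} gives $\ell_-=\ell_+=a$. \qed

\subsection{Proof of Theorem \ref{th:lat} (Directed lattices)}

Let $\mu=\sum_eq(e)e$ and $Q=\sum_eq(e)ee^\top$. The matrix $Q$ is positive definite. When $\mu\ne0$ a droplet is carried away by the drift, so a given vertex has to be covered by a succession of droplets.

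\smallskip
\emph{Step 1: a profile.} Choose $\lambda\in[z^*-\varepsilon,z^*)$ so close to $z^*$ that $\Phi(\lambda)>\Phi(y)$ for all $y\in[-1,\lambda)$. Since $g(\lambda)>0$, there is $\delta\in(0,g(\lambda))$ with
\[
\Phi(\lambda)-\Phi(y)>\delta(\lambda-y)\qquad\text{for all }y\in[-1,\lambda).
\]
The solution of $\chi''=\delta-g(\chi)$ with $\chi(0)=\lambda$, $\chi'(0)=0$ has $\chi''(0)<0$ and satisfies
$\frac12(\chi')^2=\Phi(\lambda)-\Phi(\chi)-\delta(\lambda-\chi)$.
It therefore decreases to $-1$ in finite time. Continue it linearly after that time, and by the constant $\lambda$ on $(-\infty,0]$. The resulting function $\chi$ is nonincreasing, with bounded Lipschitz derivative. Since $g\ge1$ on $(-\infty,-1]$, we have $\chi''\ge\delta-g(\chi)$ almost everywhere. Hence, for all real $s,t$,
\begin{equation}\label{eq:taylor}
\chi(s+t)-\chi(s)-t\chi'(s)\ge\tfrac12t^2\bigl(\delta-g(\chi(s))\bigr)-C|t|^3 .
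\end{equation}

Put $A=\sqrt{2/\kappa}\,Q^{-1/2}$ and $\varphi(x)=\chi(|Ax|-R)$ for $x\in\mathbb R^d$. This function has a bounded Lipschitz gradient. We claim that, if $\kappa$ and $R$ are large in terms of $f$ and $q$, then for all $x$
\begin{equation}\label{eq:sub}
\kappa\sum_eq(e)\bigl[\varphi(x+e)-\varphi(x)-e\cdot\nabla\varphi(x)\bigr]+g(\varphi(x))\ge\delta/2 .
\end{equation}
If $|Ax|<R/2$, the left side equals $g(\lambda)$. Otherwise set $\nu=Ax/|Ax|$, and note that
\[
|A(x+e)|\le|Ax|+\nu\cdot Ae+|Ae|^2/R,\qquad
\kappa\sum_eq(e)(\nu\cdot Ae)^2=2 .
\]
We use that $\chi$ is nonincreasing and Lipschitz, and apply \eqref{eq:taylor} with $t=\nu\cdot Ae$. The left side of \eqref{eq:sub} is then at least $\delta-C\kappa^{-1/2}-C/R$, which proves the claim.

\smallskip
\emph{Step 2: one seed covers a cone.} Fix such $\kappa$ and $R$. Choose $v>0$ with $v\|\nabla\varphi\|_\infty\le\beta\delta/8$, and let $\eta=\min\{\beta\delta/4,\varepsilon\}$. For $y\in\mathbb Z^d$ and $v'\in\mathbb R^d$ with $|v'|\le v$, set
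\[
\psi_{n,x}=\varphi\bigl(x-y+(\alpha\mu-v')(t_n-t_m)\bigr).
\]
With $\nabla\varphi$ evaluated at the same point, \eqref{eq:sub} and Taylor's formula give
\[
h(\psi_n)_x\ge\alpha\mu\cdot\nabla\varphi+\frac{\beta\delta}2,\qquad
\psi_{n+1,x}-\psi_{n,x}\le r_n\Bigl(\alpha\mu\cdot\nabla\varphi+\frac{\beta\delta}8+Cr_n\Bigr).
\]
So, for large $m$, all these sequences are $\eta$-barriers. For fixed $y$, their windows at time $n$ lie in one ball $B_n$, with center $y-\alpha\mu(t_n-t_m)$ and radius $C+v(t_n-t_m)$. In particular $|B_n|\le Cn^d$.

Call $y$ a \emph{seed at time $m$} if $Z_m\ge\varphi(\cdot-y)$. Suppose that a seed $y$ has been chosen in an $\mathcal F_m$-measurable way. Outside the event in \eqref{eq:noise}, Lemma~\ref{lem:comp} applies to all $v'$ at once. Given $n$ and $x$, choose $v'$ so that the argument of $\varphi$ vanishes, when this is possible. Since $\varphi(0)=\lambda$, we find that, with conditional probability at least $1-Ce^{-cm^b}$,
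\begin{equation}\label{eq:cone}
Z_{n,x}\ge z^*-2\varepsilon\quad\text{whenever }n\ge m\text{ and }
|x-y+\alpha\mu(t_n-t_m)|\le v(t_n-t_m).
\end{equation}

\smallskip
\emph{Step 3: proof of {\rm(a)}.} Fix $x$, and choose $\sigma>0$ with $\sigma|\mu|\le v/4$. Let $T_i=(1+\sigma)^i$ and $m_i=\lceil i^{1/3}\rceil$. For large $i$, the ball of radius $vT_i/4$ around $x+\alpha\mu T_i$ contains at least $cT_i$ lattice points $y$ for which the finite sets $\{\varphi(\cdot-y)>0\}\cap\mathbb Z^d$ are pairwise disjoint. By Lemma~\ref{lem:seed}, the probability that none of them is a seed at time $m_i$ is at most $\exp(-cT_ie^{-Cm_i^2})$. Both this bound and $e^{-cm_i^b}$ are summable in $i$. So almost surely, for all large $i$, \eqref{eq:cone} holds with $m=m_i$ and some $y$ in that ball. For large $i$ and $t_n\in[T_i,T_{i+1}]$ we have $n\ge m_i$ and
\[
|x-y+\alpha\mu(t_n-t_{m_i})|\le\tfrac12vT_i+|\mu|m_i\le v(t_n-t_{m_i}).
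\]
Thus $Z_{n,x}\ge z^*-2\varepsilon$ for all large $n$, which proves \eqref{eq:goal}.

\smallskip
\emph{Step 4: proof of {\rm(b)}.} Lift the process periodically to $\mathbb Z^d$. Step 2 remains valid, since Lemma~\ref{lem:comp} is pathwise and \eqref{eq:noise} is a union bound. Fix a large $m$. As $M\to\infty$, the torus contains arbitrarily many disjoint translates of $\{\varphi>0\}\cap\mathbb Z^d$. By Lemma~\ref{lem:seed}, there is a seed at time $m$ with probability tending to $1$. For all large $n$, the ball in \eqref{eq:cone} contains a representative of every vertex of the torus. So the probability of \eqref{eq:goal} has lower limit at least $1-Ce^{-cm^b}$ as $M\to\infty$, uniformly in $Z_0$. Now let $m\to\infty$. \qed

\section{Examples of Networks}\label{sec:ex}

Consider urns with $r_n=1/(n+n_0)$, $n_0\ge2$, and with superlinear feedback in favor of one color:
\begin{equation}\label{eq:power}
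f(z)=\frac{\phi z^p}{\phi z^p+(1-z)^p},\qquad p>1,\quad\phi>1 .
\end{equation}
The fixed points $0$ and $1$ are attracting, and their basins are separated by $z_c=(1+\phi^{1/(p-1)})^{-1}$. Since $f(z)+f(1-z)>1$ on $(0,1)$, we have $\Phi(1)>\Phi(0)$, so $z^*=1$. Let all the urns start from the same $z_0\in(0,z_c)$. The superior color then begins at a disadvantage, which may be arbitrarily large.

\subsection{Mean-field and cycle interactions}
Take two of the networks on $N$ vertices used as examples in \cite{ACG}, and fix $\alpha$ close to $1$. The mean-field network $w_{y,x}=1/N$ has $\rho(W)=0$. By Theorem~\ref{th:gap}(c), all the urns adopt the inferior color with probability at least $1-Ce^{-cN}$. The same holds for any family of expanders. The directed cycle corresponds to $d=1$ and $q(-1)=1$. By Theorem~\ref{th:lat}(b), all the urns adopt the superior color with probability tending to $1$. The two topologies lead to opposite limits, and the less connected one finds the better equilibrium.

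\subsection{Layered networks}
Let $W_0$ be any infinite transitive network on $V_0$, and let $0<\vartheta\le1/2$. On $V_0\times\mathbb Z$, use the weights $\vartheta W_0$ inside each layer and the weight $(1-\vartheta)/2$ between corresponding vertices of adjacent layers. The shift is a $4$-translation, and $\rho(W)=1-\vartheta+\vartheta\rho(W_0)$. So, for $\alpha$ close to $1$, the superior color wins if and only if $W_0$ is amenable. In particular, selection can occur on networks of exponential growth.

Now let $W_0$ be simple random walk on the $3$-regular tree. Long segments of a line show that $\iota(W)\le\vartheta$. If $\vartheta<c_0/\kappa_0(f,4)$, this single network has at least three phases. Almost surely:
\begin{itemize}
\item[(a)] for small $\kappa$, the urns do not synchronize;
\item[(b)] for $\kappa_0\le\kappa<c_0/\vartheta$, they synchronize on the superior color;
\item[(c)] for large $\kappa$, they synchronize on the inferior color.
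\end{itemize}

\section{Variants}\label{sec:var}

\subsection{The case of several colors}
Suppose that there are finitely many colors, with fitnesses $\phi_1>\phi_2\ge\phi_3\ge\dots>0$. An agent imitates a neighbor with probability $\alpha$. Otherwise it chooses color $i$ with probability proportional to $\phi_iz_i^p$, where $p>1$ and $(z_i)$ is its own composition. Let $Z_n$ be the vector of the proportions of color $1$. Since
\[
\sum_{i\ge2}\phi_iz_i^p\le\phi_2(1-z_1)^p,
\]
we have $p_n\ge F(Z_n)$, with $f$ given by \eqref{eq:power} and $\phi=\phi_1/\phi_2$. The lower bounds of Subsection~\ref{sub:prel} use only this inequality, and no upper bound is needed because $z^*=1$. Therefore Theorems~\ref{th:sel}(b) and~\ref{th:lat} remain valid: the fittest color takes over every urn.

\subsection{The case of a general local rule}
In the setting of Theorem~\ref{th:lat}, replace $f(Z_{n,x})$ in \eqref{eq:p} by
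\[
\widehat f\bigl(Z_{n,x},(Z_{n,x+e})_{e\ne0,\,q(e)>0}\bigr),
\]
where $\widehat f$ takes values in $[0,1]$ and is $L$-Lipschitz for the maximum norm. This includes biased majority votes among balls drawn from neighboring urns. Extend $\widehat f$ by truncating its arguments, and suppose that $f(z)=\widehat f(z,\dots,z)$ satisfies Assumption~\ref{ass:f}.

Theorem~\ref{th:lat} still holds, with three changes in the proof. First, take $\kappa q(e)\ge L$ on the support of $q$. Then $F(z)_x$ is nondecreasing in $z_y$ for $y\ne x$, and Lemma~\ref{lem:comp} is unchanged. Second, by this monotonicity, the lower bound in the proof of Lemma~\ref{lem:ext} becomes $\alpha\ell_-+\beta f(\ell_-)-L(\ell_x-\ell_-)$, which leads to the same conclusion. Third, $|\varphi(x+e)-\varphi(x)|\le C\kappa^{-1/2}$, so the new rule only adds an error $O(\kappa^{-1/2})$ to the left side of \eqref{eq:sub}.

\appendix

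\section{Some technical results}

\begin{lem}\label{lem:S}
The bound \eqref{eq:S} holds with $b=\frac12\min\{\gamma,\theta c_1\}$.
\end{lem}

\begin{proof}
By telescoping, $\sum_{k<i}r_k\prod_{k<j<i}(1-\theta r_j)\le1/\theta$ for every $i$. Splitting the sum in \eqref{eq:S} at $i=\lceil\sqrt n\,\rceil$, we get
\[
\theta S_n(\theta)\le\prod_{i\le j<n}(1-\theta r_j)+c_2i^{-\gamma}
\le Cn^{-\theta c_1/2}+c_2n^{-\gamma/2}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:seq}
Let $(y_n)$ be a sequence in $[0,1]$.
\begin{itemize}
\item[(i)] If $y_{n+1}=y_n+r_nd_n$ with $(d_n)$ bounded, there is a subsequence along which $y_n\to\liminf_ky_k$ and $\limsup d_n\le0$.
\item[(ii)] If \eqref{eq:scalar} holds and $e_n\to0$, then $y_n$ converges to a zero of $g$.
\item[(iii)] Let $z_0$ be in the basin of an attracting fixed point $a_0$, and fix a nonnegative sequence $\bar e_n\to0$. There are $s_0,\beta_1>0$ such that the limit in {\rm(ii)} is $a_0$ whenever $\beta<\beta_1$ and $|e_n|\le\bar e_n+s_0$ for all $n$.
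\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\ell=\liminf y_n$. If the statement fails, there is $\eta>0$ such that, for large $n$, $y_n<\ell+\eta$ implies $d_n\ge\eta$. Since $\sum r_n=\infty$, the sequence reaches $[\ell+\eta,\infty)$ at arbitrarily large times. Afterwards it cannot fall below $\ell+\eta$ by more than one step. The steps tend to $0$, so $\liminf y_n\ge\ell+\eta$, a contradiction.

(ii) If $\liminf y_n<\limsup y_n$, take a nondegenerate closed interval strictly between them on which $g$ does not vanish. For large $n$ it can be crossed in only one direction, a contradiction. The limit is a zero of $g$ because $\sum r_n=\infty$.

(iii) Take $[\lambda_1,\lambda_2]$ inside the basin, with $z_0$ and $a_0$ in its interior. Let $2s_0=\min\{g(\lambda_1),-g(\lambda_2)\}$, and choose $n_1$ with $\bar e_n\le s_0$ for $n\ge n_1$. For small $\beta$ we have $y_{n_1}\in[\lambda_1,\lambda_2]$, and the maps $y\mapsto y+\beta r_ng(y)$ are nondecreasing. If $n\ge n_1$ and $y_n\ge\lambda_1$, then
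\[
y_{n+1}\ge\lambda_1+\beta r_n\bigl(g(\lambda_1)-2s_0\bigr)\ge\lambda_1 .
\]
The same argument applies at $\lambda_2$. So the limit lies in $[\lambda_1,\lambda_2]$ and equals $a_0$.
\end{proof}

\begin{lem}\label{lem:trof}
An infinite transitive network of polynomial growth is amenable and has a translation.
\end{lem}

\begin{proof}
If $\iota(W)>0$, balls grow exponentially, so the network is amenable.

Trofimov's theorem \cite{Tr} states that the vertices of a connected, locally finite, vertex-transitive graph of polynomial growth have a partition into finite blocks, invariant under automorphisms, such that the group induced on the quotient graph is finitely generated, virtually nilpotent, and has finite vertex stabilizers. These properties pass to the subgroup $\Gamma$ induced by the automorphisms of $W$. The group $\Gamma$ is transitive on the blocks, hence infinite.

Take a torsion-free nilpotent subgroup $\Gamma_0$ of finite index in $\Gamma$, and a nontrivial element $\bar\tau$ of the center of $\Gamma_0$. Its orbits are infinite, because stabilizers are finite. The distance between a block and its image under $\bar\tau$ is constant on each of the finitely many $\Gamma_0$-orbits, so it is bounded. All the blocks have the same finite diameter. Hence any automorphism $\tau$ of $W$ inducing $\bar\tau$ has infinite orbits and bounded displacement. By transitivity the positive weights take finitely many values, so $\tau$ is a translation.
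\end{proof}

\end{document}
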